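# A short proof of holomorphic duality for complex Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbarov's duality theorem asserts that two Hopf algebras attached to a compactly generated Stein group with algebraic identity component are holomorphically reflexive. Aristov showed that one of these assertions is false as stated. He proved the theorem for groups with finitely many components and conjectured the correct general statement. We prove that statement for all compactly generated complex Lie groups. The proof replaces the structure theory of linear groups by weighted Bergman spaces and Hörmander's $L^2$ estimate.

## 1. Introduction

### Definitions

Let $G$ be a compactly generated complex Lie group with identity $e$ and identity component $G_0$. A holomorphic function on $G$ has *exponential type* if its modulus is bounded by a locally bounded submultiplicative function. These functions form a subalgebra $\mathcal O_{\exp}(G)$ of $\mathcal O(G)$, whose topology is recalled in §2.

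Our Hopf algebras are nuclear Fréchet spaces or strong duals of such spaces, with the completed projective tensor product $\widehat\otimes$. A prime denotes the strong dual. On these spaces Akbarov's stereotype dual and his two tensor products agree with $'$ and $\widehat\otimes$ [1]. Thus our Hopf algebras are rigid stereotype Hopf algebras in his sense.

The *Arens–Michael envelope* $A\to\widehat A$ of a topological algebra is its Hausdorff completion with respect to all continuous submultiplicative seminorms. Following [2], a Hopf algebra $H$ is *holomorphically reflexive* if $H\to\widehat H$ is a homomorphism of Hopf algebras of the above kind, and its transpose $(\widehat H)'\to H'$ is again an Arens–Michael envelope.

### Previous results

The main theorem of Akbarov [2] (Theorem 6.4 in the journal version) states that $\mathcal O(G)'$ and $\mathcal O_{\exp}(G)$ are holomorphically reflexive whenever $G$ is a compactly generated Stein group with $G_0$ affine algebraic.

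**The assertion about $\mathcal O(G)'$ is false in this generality.** The counterexample is due to Aristov [6, Example 1.4], and we verify it in §4. Akbarov's arguments do establish part (a) of the theorem below, as well as reflexivity for discrete groups, abelian groups and $\mathrm{GL}_n(\mathbb C)$.

Aristov also found a gap in the connected case. In [5], building on [4], he proved the theorem for connected linear groups by determining the asymptotics of word length. In [6] he proved that, for a Stein group with finitely many components, $\mathcal O_{\exp}(G)$ is always holomorphically reflexive, and $\mathcal O(G)'$ is so exactly when $G$ is linear.

The shortest previous route that I know uses his note [7] on the density of regular functions in $\mathcal O_{\exp}(G)$. It requires:

- the decomposition $G_0=B\rtimes L$, with $B$ solvable and $L$ reductive;
- a faithful representation with closed image;
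- corresponding decompositions of the word length and of $\mathcal O_{\exp}(G_0)$;
- the identification of $\mathcal O_{\exp}(L)$ with the regular functions on $L$.

One then applies Pirkovskii's theorem on envelopes of affine algebras [13], followed by a separate argument for the components.

### The result

Let $N$ be the intersection of the kernels of all holomorphic homomorphisms from $G$ to groups of invertible elements of Banach algebras. It is a closed normal complex Lie subgroup.

**Theorem.** *Let $G$ be a compactly generated complex Lie group, and let $E=\mathcal O_{\exp}(G)$.*

*(a) $E$ is a Hopf algebra whose dual is nuclear Fréchet. The inclusion $E\to\mathcal O(G)$ is a Hopf homomorphism, and its transpose $\mathcal O(G)'\to E'$ is an Arens–Michael envelope.*

*(b) The functions in $E$ descend to $G/N$, and $E\to\mathcal O(G/N)$ is an Arens–Michael envelope.*

*(c) $E$ is holomorphically reflexive. If $G$ is Stein, then $\mathcal O(G)'$ is holomorphically reflexive if and only if $N=\{e\}$.*

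This proves Akbarov's assertion about $\mathcal O_{\exp}(G)$ with no hypothesis on $G_0$. It proves his assertion about $\mathcal O(G)'$ in every case where that assertion is true.

**What is new.** Part (c) is, in dual form, Conjectures 1.5 and 1.6 of [6]; see also the discussion in [3]. To my knowledge both were open. The proof is also simpler than the earlier proofs of the special cases. It uses no decomposition of the group, no regular functions and no word-length asymptotics, and it treats all components at once.

The inputs are Hörmander's $L^2$ theorem and standard facts about nuclear spaces, both stated below. The Matsushima–Morimoto theorem is used once, to see that $G/N$ is Stein, so it is not needed when $G$ is Stein and $N$ is trivial. No result of [2]–[7] is used.

Several techniques are borrowed. The seminorm comparison at the end of §2 is Akbarov's idea. Lemma 2 is a simple case of Skoda's division theorem [14], which we prove by Hörmander's Koszul complex method [10]. The logarithmic pole in Lemma 1 and the cut-off approximation in §3.4 are standard $L^2$ devices. The additional ingredients are a convolution inequality showing that a Bergman kernel of $G$ is an exhaustion function, and the use of division to estimate submultiplicative seminorms.

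## 2. The Hopf algebra $E$: proof of (a)

Integrals over $G$ are taken with respect to left Haar measure. The letter $C$ denotes constants that may change from line to line.

Fix a compact symmetric generating neighbourhood $U$ of $e$, and put $\ell(g)=\min\{n\ge0:g\in U^n\}$. There is a finite set $S$ with $U^2\subset SU$. Then $U^n\subset S^{n-1}U$, so the measure of $U^n$ grows at most exponentially. Hence for large $a>0$ the weight $w=\mathrm e^{a\ell}$ satisfies
$$
w(xy)\le w(x)w(y),\qquad w(x^{-1})=w(x),\qquad \int w^{-2}<\infty .
$$
A locally bounded submultiplicative function is bounded on $U$, and is therefore $O(w^n)$ for some $n$.

For $n\ge1$, let $B_n$ and $H_n$ be the Banach and Hilbert spaces of holomorphic functions with the norms
$$
|f|_n=\sup |f|w^{-n},\qquad \|f\|_n=\Big(\int |f|^2w^{-2n}\Big)^{1/2}.
$$
The mean value inequality at $e$, translated to $g$, gives $|f(g)|^2\le C\int_{gU}|f|^2$. Consequently there are continuous inclusions
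$$
H_n\subset B_n\subset H_{n+1},\qquad\text{and}\qquad E=\varinjlim B_n=\varinjlim H_n. \tag{1}
$$

Let $D_n$ be the closed unit ball of $B_n$. It is compact in $\mathcal O(G)$. In [2], a seminorm on $E$ is continuous when it is continuous on each of these compact sets. This gives the same topology as (1). Indeed, such a seminorm is bounded on $D_n$. Conversely, locally uniform convergence in $D_n$ implies convergence in $H_{n+1}$, by dominated convergence.

Let $(u_i)_{i\ge1}$ be an orthonormal basis of $H_n$, finite or countable. The Bergman kernel on the diagonal is
$$
K_n(g)=\sum_i|u_i(g)|^2=\sup_{\|f\|_n\le1}|f(g)|^2\le Cw(g)^{2n}.
$$
Therefore
$$
\sum_i\|u_i\|_{n+1}^2=\int K_nw^{-2n-2}<\infty. \tag{2}
$$
That is, $H_n\to H_{n+1}$ is Hilbert–Schmidt.

We use the following standard facts ([11], [15, Ch. 50]). Let $X=\varinjlim X_n$ and $Y=\varinjlim Y_n$ be limits of sequences of Hilbert spaces with injective Hilbert–Schmidt linking maps. Then:

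- $X$ is the strong dual of the nuclear Fréchet space $X'=\varprojlim X_n'$;
- every bounded subset of $X$ is bounded in some $X_n$;
- $X\widehat\otimes Y=\varinjlim X_n\otimes_2Y_n$, where $\otimes_2$ is the Hilbert tensor product.

The last formula holds because $X\widehat\otimes Y=(X'\widehat\otimes Y')'$ and, by nuclearity, the Hilbert tensor norms define the topology of $X'\widehat\otimes Y'$.

**The Hopf structure.** By Fubini's theorem, $H_n\otimes_2H_n$ is the space of holomorphic functions on $G\times G$ that are square integrable against $(w(x)w(y))^{-2n}$. Thus $E\widehat\otimes E=\mathcal O_{\exp}(G\times G)$, and likewise for more factors.

The diagonal, multiplication and inversion maps increase word length by at most a constant factor. Pullback along them is therefore continuous on these spaces. So the Hopf operations of $\mathcal O(G)$ restrict to continuous operations on $E$, and the axioms are inherited.

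**The envelope of $\mathcal O(G)'$.** The seminorms $\nu_n(\alpha)=\sup_{f\in D_n}|\alpha(f)|$ define the topology of $E'$. They are submultiplicative. Indeed, for $f\in D_n$ the function $x\mapsto\beta(f(x\,\cdot))$ is bounded by $\nu_n(\beta)w^n$, and applying $\alpha$ to it gives $(\alpha*\beta)(f)$.

The restriction map $\mathcal O(G)'\to E'$ has dense range, since $E''=E$ and the evaluations $\delta_g$ separate the elements of $E$.

It remains to dominate an arbitrary continuous submultiplicative seminorm $p$ on $\mathcal O(G)'$. The function $g\mapsto p(\delta_g)$ is locally bounded and submultiplicative, hence at most $Cw^n$. By the Hahn–Banach theorem and the reflexivity of the space $\mathcal O(G)$,
$$
p(\alpha)=\sup\{|\alpha(f)| : f\in\mathcal O(G),\ |\beta(f)|\le p(\beta)\text{ for all }\beta\}.
$$
Taking $\beta=\delta_g$ shows that each such $f$ lies in $CD_n$. Hence $p(\alpha)\le C\nu_n(\alpha|_E)$. This proves (a). ∎

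## 3. The envelope of $E$

**Proposition.** *Let $G$ be a compactly generated Stein group of dimension $d$. Suppose that some $z_1,\dots,z_d\in E$ are local coordinates at $e$. Then $E\to\mathcal O(G)$ is an Arens–Michael envelope.*

### 3.1. The $L^2$ estimate

We use Hörmander's theorem [9] in the following form [8, Ch. VIII, Theorem 6.1].

> Let $M$ be a Stein manifold of dimension $d$ with a Kähler metric $\omega$, not necessarily complete. Let $\psi$ be a smooth function with $i\partial\bar\partial\psi\ge\omega$. For $q\ge1$, every $\bar\partial$-closed $(d,q)$-form $\gamma$ in $L^2(\mathrm e^{-\psi}dV_\omega)$ equals $\bar\partial\eta$ for some $\eta$ with $\int|\eta|^2\mathrm e^{-\psi}dV_\omega\le\int|\gamma|^2\mathrm e^{-\psi}dV_\omega$.

We may assume $z_j(e)=0$. Choose $n$ with all $z_j\in H_n$. For $m\ge n$, put $u_0=1$ and let $u_1,u_2,\dots$ be an orthonormal basis of $H_m$. Set
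$$
u=(u_0,u_1,\dots),\qquad \rho=\rho_m=|u|^2=1+K_m.
$$
The map $u:G\to l^2$ is locally bounded with holomorphic coordinates. Hence it is holomorphic, and $\rho$ is smooth. Also $1\le\rho_n\le\rho_m\le Cw^{2m}$.

Left translation by $x$ has norm at most $w(x)^m$ on $H_m$, and right translations by elements of $U$ are uniformly bounded. Therefore
$$
\rho_m(xg)\le w(x)^{2m}\rho_m(g)\quad(x\in G),\qquad \rho_m(gx)\le C\rho_m(g)\quad(x\in U). \tag{3}
$$

Put $\omega=i\partial\bar\partial\log\rho$ and $s=\bar u/\rho$. Let $X$ be a $(1,0)$-vector at $g$, and let $P$ be the orthogonal projection onto $u(g)^\perp$. Differentiation gives
$$
|X|_\omega^2=\frac{|P\,Xu|^2}{\rho},\qquad \bar Xs=\frac{\overline{P\,Xu}}{\rho},\qquad\text{so}\qquad |\bar Xs|=\rho^{-1/2}|X|_\omega. \tag{4}
$$
Left translates of the $z_j$ lie in $H_m$, so $Xu\ne0$ when $X\ne0$. Since $Xu_0=0$ and $u_0=1$, the vector $Xu$ is not a multiple of $u$. Thus $\omega$ is a Kähler metric.

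For a smooth plurisubharmonic function $\varphi$ and a $(0,q)$-form $\alpha$, put
$$
\|\alpha\|_{k,\varphi}^2=\int|\alpha|_\omega^2\,\rho^{-k}\mathrm e^{-\varphi}.
$$
Let $\Omega$ be a nonzero left-invariant holomorphic $d$-form. Then $|\Omega\wedge\alpha|^2dV_\omega$ is a fixed constant times $|\alpha|^2_\omega$ times Haar measure. So Hörmander's theorem, with $\psi=k\log\rho+\varphi$, gives:

**(H)** *If $k,q\ge1$ and $\alpha$ is a $\bar\partial$-closed $(0,q)$-form with $\|\alpha\|_{k,\varphi}<\infty$, then $\alpha=\bar\partial\beta$ with $\|\beta\|_{k,\varphi}\le\|\alpha\|_{k,\varphi}$.*

Applying (H) to each coordinate, we obtain it also for forms with values in a separable Hilbert space.

### 3.2. The Bergman kernel is an exhaustion function

**Lemma 1.** *For $m=n(d+1)+1$, we have $\int\rho_m^{-d-2}<\infty$, and all sublevel sets of $\rho_m$ are compact.*

*Proof.* We first find a holomorphic function $f$ with
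$$
f(e)=1,\qquad F:=|f|^2\rho_n^{-d-1}\in L^1(G).
$$
If $d=0$, take the indicator function of $e$. Otherwise let $\chi$ be a smooth cut-off function, equal to $1$ near $e$ and compactly supported in the coordinate chart. Use (H) with $\rho=\rho_n$, $k=1$ and $\varphi=d\log(\varepsilon+|z|^2)$ to solve $\bar\partial v=\bar\partial\chi$.

As $\varepsilon\to0$, the norm $\|\bar\partial\chi\|_{1,\varphi}$ stays bounded. On the other hand $\|\chi\|_{1,\varphi}\to\infty$, since $|z|^{-2d}$ is not integrable near $0\in\mathbb C^d$. So for small $\varepsilon$ the holomorphic function $f=\chi-v$ is not identically zero. Since $\varepsilon+|z|^2\le C\rho_n$, we have $F\in L^1$. By (3), we may translate $f$ on the left and rescale it to get $f(e)=1$.

Now fix $g$. The holomorphic function $x\mapsto f(x^{-1}g)$ equals $1$ at $x=g$. The extremal description of $K_m$, followed by (3), gives
$$
1\le\rho_m(g)\int|f(x^{-1}g)|^2w(x)^{-2m}\,dx
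\le\rho_m(g)^{d+2}\int F(x^{-1}g)\,w(x)^{-2}\,dx .
$$
Divide by $\rho_m(g)^{d+2}$ and integrate in $g$. By Tonelli's theorem and left invariance,
$$
\int\rho_m^{-d-2}\le\int F\cdot\int w^{-2}<\infty.
$$
Finally, (3) gives $\rho_m(g)^{-d-2}\le C\int_{gU}\rho_m^{-d-2}$. The right side tends to zero as $g$ leaves every compact set. ∎

From now on $m$ is fixed as in Lemma 1, and $\rho=\rho_m$.

### 3.3. Division

**Lemma 2.** *Let $k\ge d+1$ and let $\varphi$ be smooth and plurisubharmonic. Every holomorphic $f$ with $\|f\|_{k+1,\varphi}<\infty$ can be written $f=\sum_{i\ge0}u_ih_i$, where the $h_i$ are holomorphic and*
$$
\Big(\sum_i\|h_i\|_{k,\varphi}^2\Big)^{1/2}\le c\,\|f\|_{k+1,\varphi},\qquad c=1+d+\dots+d^d.
$$

*Proof.* Let $(\xi_i)$ be the standard basis of $l^2$. We work with $(0,q)$-forms with values in the Hilbert exterior powers of $l^2$, letting the $\xi_i$ anticommute with one-forms. Let $\iota$ be the antiderivation that kills scalar forms and sends $\xi_i$ to $u_i$. Then
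$$
\iota^2=0,\qquad \iota\bar\partial=-\bar\partial\iota,\qquad |\iota\alpha|\le\rho^{1/2}|\alpha|,\qquad \iota s=1.
$$
The second identity also holds, in the sense of distributions, on forms $\alpha$ with $\alpha,\bar\partial\alpha\in L^2_{\rm loc}$, because the sums defining $\iota$ converge in $L^2_{\rm loc}$.

For $0\le q\le d$ put $a_q=f\,s\wedge(\bar\partial s)^q$. This is a $(0,q)$-form with values in $\Lambda^{q+1}l^2$. Since $\iota\bar\partial s=0$,
$$
\iota a_0=f,\qquad \iota a_q=\bar\partial a_{q-1}\quad(q\ge1).
$$
We have $|s|=\rho^{-1/2}$. By (4), exterior multiplication by $\bar\partial s$ has norm at most $d\,\rho^{-1/2}$. Hence
$$
\|a_q\|_{k-q,\varphi}\le d^{\,q}\|f\|_{k+1,\varphi}.
$$

By descending induction we construct $\bar\partial$-closed forms $b_q$ of the same type as $a_q$, with $\iota b_q=\iota a_q$. Start with $b_d=a_d$, which is closed because it has top degree. Given $b_q$ with $q\ge1$, use (H) to solve $\bar\partial\beta=b_q$ with $\|\beta\|_{k-q,\varphi}\le\|b_q\|_{k-q,\varphi}$. Put $b_{q-1}=a_{q-1}+\iota\beta$. Then
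$$
\bar\partial b_{q-1}=\iota a_q-\iota b_q=0,\qquad \iota b_{q-1}=\iota a_{q-1},
$$
and
$$
\|b_{q-1}\|_{k-q+1,\varphi}\le d^{\,q-1}\|f\|_{k+1,\varphi}+\|b_q\|_{k-q,\varphi}.
$$
The coefficients of $b_0=\sum h_i\xi_i$ are the required functions. ∎

Call a smooth plurisubharmonic function $\varphi$ *admissible* if $\mathrm e^\varphi=O(w^r)$ for some $r$. In that case $\rho^k\mathrm e^\varphi\le Cw^{2r}$ for a larger $r$. So the holomorphic functions with $\|f\|_{k,\varphi}<\infty$ form a space that embeds continuously in $H_r$, and hence in $E$.

**Lemma 3.** *Let $p$ be a continuous submultiplicative seminorm on $E$. There is $R\ge1$ with the following property. For every admissible $\varphi$ there is a constant $C_\varphi$ such that*
$$
p(f)\le C_\varphi R^k\|f\|_{k,\varphi}
$$
*for all $k\ge d+1$ and all holomorphic $f$ with $\|f\|_{k,\varphi}<\infty$.*

The point is that $R$ does not depend on $\varphi$.

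*Proof.* By (2), $\sum p(u_i)^2<\infty$. Choose $R\ge1$ with $R\ge c\,(\sum p(u_i)^2)^{1/2}$. Let $M_k<\infty$ be the least constant with $p\le M_k\|\cdot\|_{k,\varphi}$. It suffices to show that $M_{k+1}\le RM_k$.

Given $\|f\|_{k+1,\varphi}<\infty$, write $f=\sum u_ih_i$ as in Lemma 2. By (1) and (2), for large $r$ both sequences $(|u_i|_r)$ and $(|h_i|_r)$ are square summable. So the series converges absolutely in $B_{2r}$, and
$$
p(f)\le\sum_ip(u_i)p(h_i)\le M_k\sum_ip(u_i)\|h_i\|_{k,\varphi}\le RM_k\|f\|_{k+1,\varphi}. \qquad ∎
$$

### 3.4. Proof of the Proposition

The seminorms $|f|_L=\max_L|f|$, for compact $L\subset G$, are continuous and submultiplicative on $E$. We must show that $E$ is dense in $\mathcal O(G)$, and that every continuous submultiplicative seminorm on $E$ is bounded by a multiple of some $|\cdot|_L$. One construction gives both facts.

Fix $T>1$. By Lemma 1 there is a smooth function $\chi:G\to[0,1]$, with compact support $L$, that equals $1$ near $\{\rho\le T^2\}$. Let $f\in\mathcal O(G)$ and $k\ge d+2$. By (H) we can solve $\bar\partial v_k=f\,\bar\partial\chi$ with
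$$
\|v_k\|_{k,0}\le\|f\,\bar\partial\chi\|_{k,0}\le CT^{-k}|f|_L, \tag{5}
$$
where $C$ is independent of $f$ and $k$. (If $d=0$, then $v_k=0$.) The function
$$
f_k=\chi f-v_k
$$
is holomorphic and $\|f_k\|_{k,0}<\infty$, so $f_k\in E$.

**Density.** On $\{\rho<T\}$ we have $f-f_k=v_k$. By (5),
$$
\int_{\rho<T}|f-f_k|^2\le T^k\|v_k\|_{k,0}^2\longrightarrow0.
$$
Hence $f_k\to f$ locally uniformly on $\{\rho<T\}$. Since $T$ is arbitrary, $E$ is dense in $\mathcal O(G)$.

**Seminorms.** Let $p$ be a continuous submultiplicative seminorm on $E$. Take $R$ from Lemma 3 and choose $T=2R$. We have $f_{k+1}-f_k=v_k-v_{k+1}$ and $\rho\ge1$. So (5) and Lemma 3 with $\varphi=0$ give
$$
p(f_{d+2})\le C|f|_L,\qquad p(f_{k+1}-f_k)\le C\,2^{-k}|f|_L.
$$
Summing, we obtain
$$
p(f_k)\le C|f|_L, \tag{6}
$$
with $C$ and $L$ independent of $f$ and $k$.

Now suppose $f\in E$. Then $\varphi=\log(1+|f|^2)$ is admissible and nonnegative, and $|f|^2\mathrm e^{-\varphi}\le1$. Since $f-f_k=(1-\chi)f+v_k$, Lemma 1 and (5) give
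$$
\|f-f_k\|_{k,\varphi}\le\Big(\int_{\rho>T^2}\rho^{-k}\Big)^{1/2}+\|v_k\|_{k,0}=O(T^{-k}).
$$
Lemma 3, applied with this $\varphi$, yields $p(f-f_k)=O(2^{-k})$. Letting $k\to\infty$ in (6), we conclude that $p(f)\le C|f|_L$ for every $f\in E$. ∎

## 4. Proof of the Theorem, and examples

**Proof of (b).** We claim that $g\in N$ if and only if $\delta_g=\delta_e$ in $E'$.

The map $g\mapsto\delta_g$ is a homomorphism into the Banach algebra obtained by completing $(E',\nu_n)$. It is weakly holomorphic because $E''=E$, and hence holomorphic. So $g\in N$ implies $\delta_g=\delta_e$.

Conversely, let $\pi$ be a holomorphic homomorphism into the invertible elements of a Banach algebra, and let $\lambda$ be a continuous functional on that algebra. Then $\lambda\circ\pi$ is bounded by a multiple of the submultiplicative function $\|\pi(\cdot)\|$, so it lies in $E$. Thus $\delta_g=\delta_e$ implies $\pi(g)=1$. This proves the claim.

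It follows that $\delta_x=\delta_y$ exactly when $xN=yN$. So the functions in $E$ descend to $Q=G/N$ and separate its points. The word length on $Q$ defined by the image of $U$ is $gN\mapsto\min_{x\in gN}\ell(x)$. Hence $E=\mathcal O_{\exp}(Q)$, with the same topology and Hopf structure.

The Matsushima–Morimoto theorem [12] says that a complex Lie group whose holomorphic functions separate points is Stein. So $Q$ is Stein.

Let $X$ be an element of the Lie algebra of $Q$ with $Xf(e)=0$ for all $f\in E$. Since $E$ is invariant under left translations, every $f\in E$ is constant on $\exp(\mathbb CX)$, and so $X=0$. Thus $E$ contains local coordinates at the identity of $Q$. The Proposition, applied to $Q$, gives (b). ∎

**Proof of (c).** By (b), the envelope of $E$ is the Hopf homomorphism $E\to\mathcal O(Q)$. By (a) for $Q$, its transpose is an envelope. So $E$ is holomorphically reflexive.

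By (a), $\mathcal O(G)'$ is holomorphically reflexive exactly when $E\to\mathcal O(G)$ is an envelope. If $N=\{e\}$, this holds by (b). Conversely, an envelope has dense range. If $G$ is Stein, a dense subspace of $\mathcal O(G)$ separates points, which forces $N=\{e\}$. ∎

The criterion is often easy to check. Call $G_0$ *undistorted* in $G$ if its own word length is $O(1+\ell)$.

**Corollary.** *Let $G$ be a compactly generated Stein group. Then $\mathcal O(G)'$ is holomorphically reflexive in each of the following cases:*

1. *$G$ has a finite-dimensional holomorphic representation with discrete kernel;*
2. *$G_0$ is linear and undistorted in $G$.*

*Proof.* In case 1, the matrix coefficients of the representation lie in $E$ and include local coordinates at $e$. In case 2, the same is true of the coefficients of a faithful representation of $G_0$, extended by zero to $G$. Apply the Proposition. ∎

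Case 1 includes all affine algebraic groups and all finitely generated discrete groups. It includes compactly generated abelian Stein groups, which are linear. By inducing a representation, it includes all groups with $G_0$ linear and of finite index. By the adjoint representation, it also includes all compactly generated groups with $G_0$ semisimple.

**Aristov's counterexample.** Give $G=\mathbb C^\times\times\mathbb Z^2$ the multiplication
$$
(z,a,b)(z',a',b')=(zz'\mathrm e^{ba'},\,a+a',\,b+b').
$$
This is a compactly generated Stein group, and $G_0=\mathbb C^\times$ is algebraic. The commutator of $(1,0,k)$ and $(1,k,0)$ is $(\mathrm e^{k^2},0,0)$. Therefore $\ell=O(k)$ on the circles $|z|=\mathrm e^{\pm k^2}$ in $G_0$.

For $f\in E$, Cauchy's inequality on these circles bounds the $j$-th Laurent coefficient of $f|_{G_0}$ by $C\mathrm e^{Ck-|j|k^2}$ for every $k\ge1$. So $f$ is constant on $G_0$. Thus $G_0\subset N$, and $\mathcal O(G)'$ is not holomorphically reflexive. The condition $N=\{e\}$ therefore cannot be omitted, even under the hypotheses of [2].
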